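# How Close to the Cut-Set Bound Can D2D-Aided Fog Networks Deliver?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fog-Radio Access Network (F-RAN) with $M$ cache-enabled Edge Nodes (ENs), $K$ users, dedicated fronthaul links, and broadcast Device-to-Device (D2D) links is considered. Its minimum Normalized Delivery Time (NDT) was previously known to within a factor of two. The factor is reduced here to $4/3$ for all system parameters, under both serial and pipelined delivery. For any fixed positive fractional cache size, it tends to one as $M$ grows. The minimum NDT is found exactly when there are two ENs or two users, and in several regimes of larger networks. The new schemes rest on emulating a time-varying finite-field channel over the static Gaussian channel. Finally, a new converse shows that the cut-set bound is not tight in general, even without fronthaul and D2D links.

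## I. Introduction

An F-RAN can manage interference in three ways. The ENs can cooperate through their caches, the cloud can precode for them over the fronthaul, and the users can exchange observations over D2D links. The NDT measures the resulting high-SNR latency. Karasik, Simeone, and Shamai [1] determined the minimum NDT for $M=K=2$, and approximated it to within a factor of two for all $M$ and $K$. This paper asks how much of that factor is real.

**Related Work:** The factor of two goes back to Sengupta, Tandon, and Simeone [2], who treated the network without D2D links and introduced the cut-set bound used in [1]. Networks without fronthaul were studied in [3]–[6]. Girgis *et al.* [5] also obtained a factor of two. They derived converses for uncoded placement [5], [6], and left open whether a better placement attains the bound of [2]. The factor $3/2$ in [7] holds only relative to uncoded caching with one-shot linear precoding. To our knowledge, no factor below two was known for the unrestricted problem, even without D2D links. Receiver cooperation over point-to-point links was studied in [8].

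Several of our tools are borrowed. The monomial signaling is that of real interference alignment [9], used to decode linear equations as in [10]. Matching channel states over a finite field comes from ergodic alignment [11]. Product grids of channel states appear in blind alignment [12] and in storage codes with optimal repair [13], [14]. In particular, Prop. 1 adapts the repair mechanism of Ye and Barg [14]; a link between repair and wireless alignment was noted in [15]. The converse in Prop. 6 uses conditionally independent copies, as in Zhang and Yeung [16].

**Main Contributions:**

- The minimum NDT is characterized to within $4/3$ for all parameters (Prop. 8 and Cor. 3).
- With fractional cache size $\mu>1/M$, caching alone is optimal to within $\mu M/(\mu M-1)$ (Cor. 1).
- The minimum NDT is found exactly for $\min\{M,K\}=2$ (Prop. 7) and in three further regimes (Prop. 9).
- The natural conjecture that the cut-set bound always equals the minimum NDT is disproved (Cor. 2).

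The exact minimum NDT for $\min\{M,K\}\ge3$ remains open in general.

**Organization:** Sec. II gives the model and Sec. III the delivery strategies. Secs. IV and V contain the bounds and the characterization for serial delivery. Sec. VI treats pipelining, and Sec. VII concludes.

**Notation:** We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$, and
$$a=\min\{M,K\},\qquad b=\max\{M,K\}.$$
We set $0/0=0$ and $x/0=\infty$ for $x>0$. For a tuple $z$, the symbol $z_{-j}$ denotes $z$ without its $j$th entry.

## II. System Model

We use the model of [1], with $M,K\ge2$. The library holds $N\ge K$ independent uniform files $W_1,\dots,W_N$ of $L$ bits each. User $k$ receives
$$y_k[t]=\sum_{m=1}^M h_{km}x_m[t]+z_k[t],$$
where the noise is i.i.d. $\mathcal{CN}(0,1)$ and each EN has power $P$. The entries of $\mathbf H=(h_{km})$ are drawn i.i.d. from a density on $\mathbb C$. They stay constant during delivery and are known to all nodes.

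### A. Caching, Delivery, and D2D Transmission

Before the demands and $\mathbf H$ are known, EN $m$ stores a function $s_{m,n}$ of each file $W_n$, with $H(s_{m,n})\le\mu L$. Serial delivery then has three phases.

1. For $T_F$ symbols, the cloud sends to each EN at rate $r_F\log P$.
2. For $T_E$ symbols, each EN transmits a function of its cache, its fronthaul message, the demands, and $\mathbf H$.
3. For $T_D$ symbols, each user broadcasts to all others at rate $r_D\log P$. A broadcast symbol may depend on the user's received signal, on $\mathbf H$, and on all earlier broadcasts.

Each user decodes from its received signal and the broadcasts. The error probability must vanish as $L\to\infty$ for every demand vector.

### B. Performance Metric

Let $\delta_F,\delta_E,\delta_D$ be the upper limits of $T_F,T_E,T_D$ divided by $L/\log P$, as first $L\to\infty$ and then $P\to\infty$. These limits are read for almost every $\mathbf H$, as is usual with real alignment. Rounding terms of order $o(L)$ are ignored. The minimum NDT $\delta^*(\mu,r_F,r_D)$ is the infimum of $\delta_F+\delta_E+\delta_D$.

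We call a point $(\mu,e,f,d)$ *achievable* if, for every $\epsilon>0$, some serial policy with cache size at most $\mu$ has $\delta_E\le e+\epsilon$, sends at most $fL$ bits to each EN, and has each user broadcast at most $dL$ bits. Such a point yields the NDT
$$e+f/r_F+d/r_D. \tag{1}$$
By file splitting [2, Lemma 1], convex combinations of achievable points are achievable.

### C. Pipelined Transmission

Under pipelined delivery, the three phases run simultaneously and causally for $T$ symbols. The minimum NDT $\delta_{\rm P}^*$ is defined in the same way from $T$.

## III. Delivery Strategies for Edge Caching and D2D Cooperation

### A. Emulating a Time-Varying Channel

Let $q$ be a prime. A *slot* with matrix $A\in\mathbb F_q^{K\times M}$ is one use of the noiseless channel $y=Ax$. A *block scheme* with parameters $(n,S,C,F,D)$ specifies, for every large $q$, a finite set $\Theta$. For each $\theta\in\Theta$, it gives matrices $A_1(\theta),\dots,A_n(\theta)$ and a zero-error code for these $n$ slots, with the following properties.

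- Each user receives one message, possibly empty. The messages have $S$ symbols in total.
- Apart from fronthaul symbols, EN $m$ uses only $C_{mk}$ symbols computed from message $k$, for each $k$, where $\sum_{m,k}C_{mk}=C$.
- The fronthaul links carry $F$ symbols in total, and the users broadcast $D$ symbols in total.
- The scheme is *balanced*: for each $t$, no matrix equals $A_t(\theta)$ for more than $(1+o(1))|\Theta|q^{-MK}$ values of $\theta$, as $q\to\infty$.

All individual symbol counts are independent of $\theta$ and $q$.

**Lemma 1.** *A block scheme with parameters $(n,S,C,F,D)$ makes the following point achievable:*
$$\left(\frac{C}{MS},\ \frac{Kn}{S},\ \frac{KF}{MS},\ \frac DS\right).$$

*Proof:* See Appendix A. ∎

The matrices of different slots may therefore be correlated at will. The caches may also depend on them, because they are fixed in advance and are unrelated to $\mathbf H$.

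Below, *generic* quantities are the coordinates of a uniformly random vector $\theta$ over $\mathbb F_q$, and each $A_t(\theta)$ is uniformly distributed. The code will work whenever a fixed nonzero integer polynomial does not vanish at $\theta$. By the Schwartz–Zippel lemma, this excludes a fraction $O(1/q)$ of the vectors, so the scheme is balanced.

As an example, take one generic slot, and let the cloud precode for $a$ ENs and $a$ users. This recovers the soft-transfer point of [2],
$$Q_{\rm ST}=(0,\ K/a,\ K/M,\ 0).$$

We will also use the following symmetry between ENs and users.

**Lemma 2.** *Consider $n$ slots with a balanced family of $a\times b$ matrices. Suppose that linear processing, performed separately at each of the $b$ input nodes and $a$ output nodes, produces an invertible $S\times S$ end-to-end matrix $\mathbf T$. Suppose also that every block of $\mathbf T^{-1}$ linking one output node to one input node has rank at most $c$. Then there is a block scheme with parameters $(n,S,abc,0,0)$, whether $K=a$ or $K=b$.*

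*Proof:* If $K=a$, the ENs use $\mathbf T^{-1}w$ as input, where $w$ stacks the messages. Each EN needs at most $c$ symbols computed from each message. If $K=b$, transpose the channel matrices and all local maps. The end-to-end matrix becomes $\mathbf T^{\mathsf T}$, whose inverse has the same block ranks. ∎

In a grid of slots $z$, a *$j$-line* is a set of slots that share the same $z_{-j}$.

### B. Zero-Forcing from Coded Caches

**Proposition 1.** *For every $u\in[a]$, the following point is achievable:*
$$Q_{\rm ZF}(u)=\left(\frac1{M-u+1},\ \frac Ku,\ 0,\ 0\right).$$

*Proof:* Let $s=M-u+1$, and index the slots by $z\in[s]^u$. User $k\le u$ has the channel row $h_k(z_k)$, where $h_k(1),\dots,h_k(s)$ are generic. The other rows are generic constants.

To each $j$-line attach $s$ symbols for user $j$. Let $w\in\mathbb F_q^M$ be the unique vector such that

- $h_j(1)w,\dots,h_j(s)w$ are these $s$ symbols, and
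- $h_k(z_k)w=0$ for all $k\in[u]\setminus\{j\}$.

These are $M$ independent equations. EN $m$ caches only the $m$th entry of $w$.

In slot $z$, the ENs send the sum of the vectors attached to the $u$ lines through $z$. Each of the $u$ users then receives one desired symbol without interference. Hence $n=s^u$, $S=us^u$, and $C=uMs^{u-1}$. ∎

### C. Layered Interference Cancellation

**Proposition 2.** *Let $2\le\nu\le b$, let $B\sim\mathrm{Bin}(a,1/\nu)$, and put $\sigma_\nu=\mathbb E\min\{b,\nu B\}$. The following point is achievable:*
$$Q_{\rm L}(\nu)=\left(\frac{K}{\nu\sigma_\nu},\ \frac K{\sigma_\nu},\ 0,\ 0\right).$$

*Proof:* We apply Lemma 2. Index the slots by $z\in[\nu]^a$. For $i\in[a]$ and $\zeta\in[\nu]$, take generic rows $g_i(\zeta)\in\mathbb F_q^b$. Output node $i$ observes $y_i(z)=g_i(z_i)x(z)$.

As a basis for the functions on $[\nu]$, take the constant $\phi_*=1$ and the indicators $\phi_\zeta$ of the points $\zeta<\nu$. Expand
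$$x(z)=\sum_\alpha x_\alpha\prod_{i=1}^a\phi_{\alpha_i}(z_i),\qquad \alpha\in([\nu-1]\cup\{*\})^a,\quad x_\alpha\in\mathbb F_q^b,$$
and let $I(\alpha)=\{i:\alpha_i=*\}$.

For $i\in I(\alpha)$ and $\zeta\in[\nu]$, node $i$ restricts $y_i$ to $z_i=\zeta$ and extracts the coefficient of $\prod_{j\ne i}\phi_{\alpha_j}(z_j)$. This coefficient is
$$y(\alpha,i,\zeta)=g_i(\zeta)\big(x_\alpha+x_{\alpha[i\to\zeta]}\big). \tag{2}$$
Here $\alpha[i\to\zeta]$ has $\alpha_i$ replaced by $\zeta$, and the second term is absent when $\zeta=\nu$.

For each $\alpha$, let $n_\alpha=\min\{b,\nu|I(\alpha)|\}$. Keep $n_\alpha$ of the outputs (2), keep $n_\alpha$ coordinates of $x_\alpha$, and set its other coordinates to zero. The resulting matrix $\mathbf T$ is square, of size $S=\sum_\alpha n_\alpha=\nu^a\sigma_\nu$. When ordered by $|I(\alpha)|$, it is block triangular with generic diagonal blocks. It is therefore invertible.

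Solve (2) in order of increasing $|I(\alpha)|$. Then $x_\alpha$ depends only on outputs $y(\beta,\cdot,\cdot)$ with $I(\beta)\subseteq I(\alpha)$. So the outputs of node $i$ affect only the $\nu^{a-1}$ vectors $x_\alpha$ with $\alpha_i=*$. Each input node holds one coordinate of each of these vectors, so every block of $\mathbf T^{-1}$ has rank at most $\nu^{a-1}$. Lemma 2 applies with $n=\nu^a$ and $c=\nu^{a-1}$. ∎

### D. Alignment with D2D Cooperation

The point $Q_{\rm X}$ below is the known X-channel point [17], [2]. The point $Q_{\rm D}$ improves on the compress-and-forward scheme of [1], which has $d=K/a$.

**Proposition 3.** *The points*
$$Q_{\rm X}=\left(\frac1M,\ \frac{M+K-1}M,\ 0,\ 0\right),\qquad Q_{\rm D}=\left(\frac1M,\ \frac Ka,\ 0,\ d_0\right)$$
*are achievable, where $d_0=(K-1)/M$ if $M\ge K$, and $d_0=(M-1)/(K-1)$ if $K>M$.*

*Proof:* Fix $K'\le K$ and $M'\le M$, and let $\ell=M'+K'-1$. Index the slots by $z\in[\ell]^{K'}$. User $k\le K'$ has the row $h_k(z_k)=\sum_{i=1}^{M'}z_k^{i-1}g_{k,i}$, with generic $g_{k,i}\in\mathbb F_q^M$. Any other users have generic constant rows.

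Each $j$-line carries $M$ uncoded symbols $w_j(z_{-j})\in\mathbb F_q^M$ for user $j$, one cached at each EN. The ENs send $x(z)=\sum_j c_j(z)w_j(z_{-j})$, with generic scalars $c_j(z)$. User $k\le K'$ receives
$$\sum_{j\ne k}c_j(z)\big[h_k(z_k)w_j(z_{-j})\big]+c_k(z)\sum_{i=1}^{M'}z_k^{i-1}\big[g_{k,i}w_k(z_{-k})\big]. \tag{3}$$
This is a square system in the $\ell^{K'}$ bracketed quantities, one per $j$-line for $j\ne k$ and $M'$ per $k$-line.

Its determinant is a nonzero polynomial in the $c_j(z)$. To see this, assign one residue modulo $\ell$ to each $j\ne k$, and the remaining $M'$ residues to $k$. Set $c_j(z)=1$ if the residue of $\sum_i z_i$ is assigned to $j$, and $c_j(z)=0$ otherwise. Every line meets each residue exactly once, so (3) splits into identities and Vandermonde systems. Hence user $k$ recovers all the bracketed quantities.

*The point $Q_{\rm X}$.* Take $K'=K$ and $M'=M$. Each user has $M$ independent equations for each of its vectors.

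*The point $Q_{\rm D}$ for $M\ge K$.* Take $K'=K$ and $M'=M-K+1$, so that $\ell=M$. Each user broadcasts the brackets in the first sum of (3). User $j$ then has $M'+K-1=M$ independent equations for each of its vectors. Here $n=M^K$, $S=C=KM^K$, and $D=K(K-1)M^{K-1}$.

*The point $Q_{\rm D}$ for $K>M$.* Take $K'=K-M$ and $M'=M$, so that $\ell=K-1$. Call the other $M$ users helpers. The signals of all ENs lie in a common space $\Lambda$ of dimension at most $K'\ell^{K'-1}$, spanned by the restrictions of the $c_j$ to $j$-lines. Choose a space $\Lambda'$ of dimension $(M-1)\ell^{K'-1}$ with $\Lambda\cap\Lambda'=0$.

EN $m$ adds to its signal a vector $w'_m\in\Lambda'$, which is an uncoded message for the $m$th helper. The helpers have constant rows, so their observations lie in $\Lambda\oplus\Lambda'$. They broadcast the $\Lambda'$-components. Every user then solves for all the $w'_m$, subtracts them, and decodes as before. Here $n=\ell^{K'}$, $S=C=M\ell^{K'}$, and $D=M(M-1)\ell^{K'-1}$. ∎

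### E. Strategies for Special Network Sizes

**Proposition 4.** *The following points are achievable.*

1. *For $K=2$:* $\left(\frac{M-2}{M(M-1)},\,1,\,\frac2{M(M-1)},\,0\right)$.
2. *For $M=2$:* $\left(\frac K{2(K-1)},\,\frac K2,\,0,\,0\right)$ *and* $\left(\frac12,\,\frac K2,\,0,\,\frac1{2(K-1)}\right)$.
3. *For $M=K$:* $\left(\frac K{2K-1},\,\frac{2K}{2K-1},\,0,\,0\right)$.

*Proof:* See Appendix B. ∎

## IV. Bounds on the Minimum NDT for Serial Delivery

### A. Upper Bound

Let $\delta_{\rm ach}$ be the minimum of (1) over all convex combinations of $Q_{\rm ST}$ and the points of Props. 1–4 that have cache size at most $\mu$. Then $\delta^*\le\delta_{\rm ach}$.

### B. Lower Bounds

Let $\mathcal R(\mu)$ be the set of nonnegative triples $(e,f,d)$ such that
$$e\ge K/a,\qquad f+K\mu\ge K/M, \tag{4}$$
$$le+(M-l)f+(K-l)d+(M-l)(K-l)\mu\ge K\quad\text{for all }l\in[a]. \tag{5}$$
Let $\delta_{\rm lb}$ be the minimum of (1) over $\mathcal R(\mu)$. We call it the *cut-set bound*.

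**Proposition 5.** *Every feasible serial policy with finite NDT has $(\delta_E,r_F\delta_F,r_D\delta_D)\in\mathcal R(\mu)$. Hence $\delta^*\ge\delta_{\rm lb}$.*

*Proof:* See Appendix C. ∎

This is the bound of [1], except that the coefficient of $d$ for $l\ge2$ is lowered from $K$ to $K-l$. For $r_D=0$ it reduces to the bound of [2]. The next bound is of a different kind.

**Proposition 6.** *If $M=K$, then for every integer $2\le p\le K$,*
$$\delta^*(\mu,0,0)\ge1+\frac{p\,\big(p-(p+1)\mu\big)}{(p^2-p+1)K-p}.$$

*Proof:* See Appendix D. ∎

## V. Characterization of the Minimum NDT for Serial Delivery

### A. Two ENs or Two Users

**Proposition 7.** *If $\min\{M,K\}=2$, then $(\mu,e,f,d)$ is achievable for every $(e,f,d)\in\mathcal R(\mu)$. Consequently, with $f_0=\frac KM(1-M\mu)^+$,*
$$\delta^*=\frac K2+\frac{f_0}{r_F}+\frac{\big(K/2-(M-1)(K-1)\mu-(M-1)f_0\big)^+}{\max\{1,\ (M-1)r_F,\ (K-1)r_D\}}.$$

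*Proof:* Put $e=K/2+\epsilon$. The constraint for $l=2$ is redundant. What remains is $\mu,\epsilon,f,d\ge0$ together with
$$f+K\mu\ge K/M,\qquad \epsilon+(M-1)f+(K-1)d+(M-1)(K-1)\mu\ge K/2 .$$
A vertex of this polyhedron has at most two nonzero coordinates. If it has two, both inequalities are tight. The possibilities are:

- $f$ alone, which gives $Q_{\rm ST}$;
- $\mu$ alone, which gives $Q_{\rm ZF}(2)$ if $K=2$, and the first point of Prop. 4(2) if $M=2$;
- $\mu$ and $\epsilon$, which gives $Q_{\rm X}$;
- $\mu$ and $d$, which gives $Q_{\rm D}$ if $K=2$, and the second point of Prop. 4(2) if $M=2$;
- $\mu$ and $f$, which requires $M>2$ and gives the point of Prop. 4(1).

The other pairs have no positive solution. All vertices are thus achievable, and every point of the polyhedron dominates a convex combination of them.

To minimize (1), first take $f=f_0$. Then cover the remaining deficit in the second inequality by the cheapest of $\epsilon$, $f$, and $d$. This gives the formula. ∎

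### B. General D2D-Aided F-RAN

The following is our main result.

**Proposition 8.** *For all $M,K\ge2$, all $\mu\in[0,1]$, and all $(e,f,d)\in\mathcal R(\mu)$, some convex combination of $Q_{\rm ST}$ and the points of Props. 1–3 is coordinatewise at most $(\mu,\frac43e,\frac43f,\frac43d)$. Hence, for all $r_F,r_D\ge0$,*
$$\delta_{\rm lb}\le\delta^*\le\delta_{\rm ach}\le\tfrac43\,\delta_{\rm lb}.$$

*Proof:* See Appendix E. ∎

The gap vanishes as the total cache size grows.

**Corollary 1.** *If $\mu M>1$, then for all $K$, $r_F$, and $r_D$,*
$$\frac Ka\le\delta^*(\mu,r_F,r_D)\le\delta^*(\mu,0,0)\le\frac Ka\cdot\frac{\mu M}{\mu M-1}.$$

*Proof:* Use Prop. 1 with $u=\min\{K,M+1-\lceil1/\mu\rceil\}$. Its cache size is at most $\mu$, and $u\ge a(1-1/(\mu M))$. ∎

Fronthaul and D2D links together can therefore reduce the latency by at most the factor $\mu M/(\mu M-1)$. For example, let $M=K$ grow with $\mu=10/M$ and $r_F=r_D=0$. The NDTs achieved in [1], [2], and [5] tend to $2$, whereas $\delta^*\le10/9$.

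**Proposition 9.** *Let $M\ge K$ and $s=M-K+1$.*

1. *The ideal value $\delta^*=1$ is attained if and only if $\mu\ge1/s$.*
2. *If $1/M\le\mu\le1/s$ and $r_D\ge\max\{K-1,sr_F\}$, then $\delta^*=1+(1-s\mu)/r_D$.*
3. *If $M=K$ and $\mu\ge K/(2K-1)$, then $\delta^*=1+(1-\mu)/\max\{K-1,r_F,r_D\}$.*

*Proof:* For $l=K-1$, constraint (5) reads $(K-1)(e-1)+sf+d\ge1-s\mu$. Since $e\ge1$, this gives
$$\delta^*\ge1+\frac{1-s\mu}{\max\{K-1,\ sr_F,\ r_D\}},$$
which proves all three converses.

For achievability, part 1 uses $Q_{\rm ZF}(K)$, and part 2 combines it with $Q_{\rm D}$. Part 3 combines it with the point of Prop. 4(3), with $Q_{\rm ST}$, or with $Q_{\rm D}$, according to whether $K-1$, $r_F$, or $r_D$ is largest. ∎

### C. The Cut-Set Bound Is Not Always Tight

These results suggest that $\delta^*=\delta_{\rm lb}$ might always hold. It does not.

**Corollary 2.** *Let $M=K$ and $r_F=r_D=0$.*

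1. *If $K\ge13$ and $\mu=K/(3K-2)$, then $\delta^*>\delta_{\rm lb}$.*
2. *For each fixed $\mu<1/2$, the formula of Prop. 9(3) fails for all large $K$. Its threshold $K/(2K-1)$ is thus asymptotically sharp.*

*Proof:* For part 1, take $e=1+2/(3K-2)$ and $f=d=0$. The slack in (5) is a convex quadratic in $l$ that vanishes at $K-2$ and $K-1$. It is therefore nonnegative at every integer, and $\delta_{\rm lb}=e$. Prop. 6 with $p=3$ gives
$$\delta^*\ge1+\frac{15K-18}{(3K-2)(7K-3)},$$
which exceeds $e$ when $K>12$.

For part 2, choose $p$ with $p(1-2\mu)>1-\mu$. Prop. 6 then gives
$$\liminf_{K\to\infty}K(\delta^*-1)\ge\frac{p(p-(p+1)\mu)}{p^2-p+1}>1-\mu .\qquad∎$$

## VI. Pipelined Delivery

Let $\delta_{\rm P,lb}$ be the minimum of $\max\{e,f/r_F,d/r_D\}$ over $\mathcal R(\mu)$.

**Corollary 3.** *For all parameters, $\delta_{\rm P,lb}\le\delta^*_{\rm P}\le\frac43\delta_{\rm P,lb}$. If $\min\{M,K\}=2$, then $\delta_{\rm P}^*=\delta_{\rm P,lb}$.*

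*Proof:* Appendix C applies with all three durations equal to $T$, which gives the lower bound. For the upper bound, split the files into many blocks and overlap the three phases of consecutive blocks, as in [1, Sec. VI-B]. An achievable point then yields the pipelined NDT $\max\{e,f/r_F,d/r_D\}$. Now apply Props. 8 and 7. ∎

## VII. Conclusions

The cut-set bound determines the minimum NDT of a D2D-aided F-RAN to within $4/3$. It is exact with two ENs or two users, and asymptotically exact in ratio as $\mu M\to\infty$. It is not exact in general, so a full solution needs stronger converses such as Prop. 6. We do not claim that $4/3$ is the best constant. Like real alignment, our schemes need perfect channel knowledge and very high SNR, and their finite-SNR performance is open.

## Appendix

### A. Proof of Lemma 1

We use the following consequence of a theorem of Kleinbock [18, Thm. 1.1]. Let $\varphi_1,\dots,\varphi_j$ be complex polynomials in several variables such that $1,\varphi_1,\dots,\varphi_j$ are linearly independent over $\mathbb R$. Then, at almost every point and for every $v>(j-1)/2$, only finitely many integer vectors $c$ with $(c_1,\dots,c_j)\ne0$ satisfy
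$$\Big|c_0+\sum_i c_i\varphi_i\Big|\le\Big(\max_{i\ge1}|c_i|\Big)^{-v}.$$

Let $X$ be a $K\times M$ matrix of indeterminates. There are $J=(q+1)^{MK}$ monomials $X^\alpha$ of degree at most $q$ in each entry. For almost every $\mathbf H$, their values are rationally independent. Hence for each $\epsilon>0$ there is $\kappa>0$ such that every nonzero integer vector $c$ satisfies
$$\Big|\sum_\alpha c_\alpha\mathbf H^\alpha\Big|\ge\kappa\,\|c\|_\infty^{-(J-2)/2-\epsilon}. \tag{6}$$

*1) Emulation.* EN $m$ chooses polynomials $\psi_{m,0},\dots,\psi_{m,r-1}$, of degree less than $q$ in each entry and with coefficients in $\{0,\dots,q-1\}$. It sends
$$x_m=(Mq)^{r((J-2)/2+2\epsilon)}\sum_{i=0}^{r-1}(Mq)^i\,\psi_{m,i}(\mathbf H).$$
The power is $O((Mq)^{r(J+4\epsilon)})$, so we may take $r\sim\log P/((J+4\epsilon)\log(Mq))$.

Apart from the common scale factor, user $k$ receives $\sum_\alpha c_\alpha\mathbf H^\alpha$ plus noise, where $0\le c_\alpha<(Mq)^r$. The $i$th digit of $c_\alpha$ in base $Mq$ is the coefficient of $X^\alpha$ in $\sum_mX_{km}\psi_{m,i}(X)$. There are no carries, since that coefficient is less than $Mq$.

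By (6), distinct vectors $c$ give received points at distance at least $\kappa(Mq)^{r\epsilon}$. So user $k$ recovers these $r$ polynomials unless the noise exceeds half this distance. That event is independent of the inputs and has probability $\eta$, where $\eta\to0$ as $P\to\infty$.

Reducing modulo $q$ and evaluating at any $A\in\mathbb F_q^{K\times M}$, user $k$ obtains $\sum_mA_{km}\psi_{m,i}(A)$. By interpolation, EN $m$ can prescribe all the values $\psi_{m,i}(A)$ freely. One Gaussian channel use thus provides $r$ slots with each of the $q^{MK}$ matrices.

*2) Error correction.* For each pair $(i,A)$, all ENs encode across time with the same $\mathbb F_q$-linear code of relative distance greater than $4\eta$. By the Gilbert–Varshamov bound, its rate can tend to one as $P\to\infty$. A linear combination of codewords is a codeword. Hence all slots are error-free with probability tending to one as the block length grows.

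*3) Scheduling.* Run the block scheme once for each $\theta$, each cyclic relabeling of the ENs, and each cyclic relabeling of the users. Split each file into one piece for every $\theta$, every EN relabeling, and every user role $j\in[K]$. Cache that piece as the scheme prescribes for message $j$. Every user plays every role, so this placement serves all demands. It does not depend on $\mathbf H$.

A file now has $M|\Theta|S$ symbols. Each EN caches $|\Theta|C$ symbols per file and receives $K|\Theta|F$ fronthaul symbols. Each user broadcasts $M|\Theta|D$ symbols. By balance, each matrix is needed in at most $(1+o(1))MK|\Theta|nq^{-MK}$ slots. Repeating this procedure for long files gives
$$\delta_E\le(1+o(1))\,\frac{Kn}S\cdot\frac{(J+4\epsilon)\log(Mq)}{q^{MK}\log q},$$
which tends to $Kn/S$ as $q\to\infty$. ∎

### B. Proof of Proposition 4

*Part 1 and the first point of part 2.* Take $b-1$ slots with generic $2\times b$ matrices $(g_{ir}(t))$ whose first two columns do not depend on $t$. Input nodes 1 and 2 send constants $x_1$ and $x_2$. Each node $r\ge3$ sends $w_{r1}/g_{2r}(t)+w_{r2}/g_{1r}(t)$. Output node 1 observes
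$$c_1+\sum_{r\ge3}\frac{g_{1r}(t)}{g_{2r}(t)}\,w_{r1},\qquad c_1=g_{11}x_1+g_{12}x_2+\sum_{r\ge3}w_{r2},$$
and output node 2 observes the symmetric expression.

Output $i$ therefore determines $c_i$ and all the $w_{ri}$. The two outputs together then determine $x_1$ and $x_2$. So the end-to-end matrix is invertible, and every block of its inverse has rank at most one.

For $M=2$, Lemma 2 gives the parameters $(K-1,\,2(K-1),\,2K,\,0,\,0)$. For $K=2$, let the message of user $i$ consist of $c_i$ and the $w_{ri}$. Cache $w_{ri}$ at EN $r$, and send $x_1,x_2$ over the fronthaul. The parameters are $(M-1,\,2(M-1),\,2(M-2),\,2,\,0)$.

*The second point of part 2.* Take $K-1$ generic slots in which user $K$ has a constant row $(h_1,h_2)$. That user broadcasts $v=\sum_ty_K(t)$. Each user $k<K$ computes
$$\sum_t\frac{h_2}{h_{k2}(t)}\,y_k(t)-v=\sum_t\Big(\frac{h_2h_{k1}(t)}{h_{k2}(t)}-h_1\Big)x_1(t),$$
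and the symmetric linear form in $x_2$. For each $m$, the $K-1$ forms in $x_m$ are generically independent. EN $m$ can therefore set each of them to an uncoded symbol for the corresponding user. The parameters are $(K-1,\,2(K-1),\,2(K-1),\,0,\,1)$.

*Part 3.* Choose $g_m\ne0$ and $u_{mj}\notin\{0,1\}$ for $m\in[K]$ and $j<K$. Let $G(1)$ and $G(2)$ both have last column $(g_m)$, with other entries $g_m/u_{mj}$ and $g_m/(1-u_{mj})$, respectively. Keep the choices for which both matrices are invertible, and use the two slots $A_t=G(t)^{-1}$. Each $A_t$ determines the parameters, and $|\Theta|=(1-o(1))q^{K^2}$. The scheme is therefore balanced.

User $j<K$ has two symbols $w_j(1),w_j(2)$, and user $K$ has one symbol $w_K$. The ENs send $G(t)y(t)$, where
$$y_j(t)=w_j(t)\ \ (j<K),\qquad y_K(2)=-\sum_{j<K}\big(w_j(1)+w_j(2)\big),\qquad y_K(1)=y_K(2)+w_K .$$
Every user can decode. In both slots, the signal of EN $m$ depends on message $j<K$ only through $(1-u_{mj})w_j(1)-u_{mj}w_j(2)$. The parameters are $(2,\,2K-1,\,K^2,\,0,\,0)$. ∎

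### C. Proof of Proposition 5

The argument follows [1], [2]. Fix $\mathbf H$ with all square submatrices invertible. Let user $k$ request $W_k$, put $W=(W_1,\dots,W_K)$, and condition on the other files. The symbol $\lesssim$ hides terms $O(T_E)+o(L)$, where the constant in $O(\cdot)$ does not depend on $P$. These terms vanish in the NDT limit.

All broadcasts are functions of $y_{[K]}$, so Fano's inequality gives $H(W\mid y_{[K]})=o(L)$. Hence $KL\lesssim aT_E\log P$. The transmitted signals are functions of the caches and fronthaul messages, so also $KL\lesssim MK\mu L+MT_Fr_F\log P$. This proves (4).

For $l\in[a]$, let $\Omega$ consist of

- the received signals $y_{[l]}$;
- the broadcasts of users $l+1,\dots,K$;
- the fronthaul messages of ENs $l+1,\dots,M$, and the parts of $W_{l+1},\dots,W_K$ that these ENs cache.

By induction on time, $\Omega$ determines the broadcasts of users $1,\dots,l$ as well. Thus $H(W_{[l]}\mid\Omega)=o(L)$.

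The pair $(\Omega,W_{[l]})$ determines $x_{l+1},\dots,x_M$. From these signals and $y_{[l]}$, inverting an $l\times l$ submatrix predicts $y_{l+1},\dots,y_K$ up to Gaussian errors of bounded variance. It follows that
$$H(W\mid\Omega,W_{[l]})\le I(W;y_{[K]}\mid y_{[l]},x_{l+1},\dots,x_M)+o(L)\lesssim0 .$$
Therefore
$$KL\lesssim I(W;\Omega)\lesssim\big(lT_E+(M-l)r_FT_F+(K-l)r_DT_D\big)\log P+(M-l)(K-l)\mu L,$$
which proves (5). ∎

### D. Proof of Proposition 6

Let $(g_{mk})=\mathbf H^{-1}$. Almost surely its entries are nonzero and the matrix $(1/g_{mj})_{m,j\le p}$ is invertible. Let user $k$ request $W_k$. Put $\Delta=T_E\log P-L$, and use $\lesssim$ as in Appendix C.

Let $\bar y_k$ be the noiseless signal of user $k$, rounded entrywise to Gaussian integers. It is a function of the library. Since $y_k-\bar y_k$ has bounded power, $I(W_k;y_k\mid\bar y_k)=O(T_E)$. The power constraint gives $H(\bar y_k)\lesssim T_E\log P$. Together with Fano's inequality, we obtain
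$$H(W_k\mid\bar y_k)\lesssim0,\qquad H(\bar y_k\mid W_k)\lesssim\Delta,\qquad x_m=\sum_kg_{mk}\bar y_k+O(1). \tag{7}$$
The last relation holds entrywise. A Gaussian-integer vector that is known entrywise up to $O(1)$ has conditional entropy $O(T_E)$.

Let $U$ collect all files other than $W_1,\dots,W_p$, and let $Z=(U,\bar y_{p+1},\dots,\bar y_K)$. By (7),
$$\rho:=H(Z\mid U)\lesssim(K-p)\Delta. \tag{8}$$
For $j\le p$ we also have
$$H\big(W_j\mid Z,W_{[p]\setminus\{j\}}\big)\lesssim\mu L+(p-1)\Delta. \tag{9}$$
Indeed, reveal $s_{1,j}$ and the $p-1$ vectors $\bar y_k$ with $k\in[p]\setminus\{j\}$. Then $x_1$ is known, and (7) yields first $\bar y_j$ and then $W_j$.

*1) A Markov chain.* Let $W^1,\dots,W^p$ be conditionally independent copies of $(W_1,\dots,W_p)$ given $Z$, and put $\Xi=(Z,W^1,\dots,W^p)$. Each $(U,W^j)$ is a library with the original law, and all these libraries produce the same $\bar y_k$ for $k>p$. Moreover,
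$$H(\Xi\mid U)=\rho+p(pL-\rho).$$

For $m\in[p]$, let $\pi_m(\Xi)$ record $U$ and, for each copy $j$, the files $W^j_k$ with $k\ne j$ and the part of $W^j_j$ cached at EN $m$. Then $H(\pi_m(\Xi)\mid U)\le p(p-1+\mu)L$.

Draw $\Xi_0$ from the law of $\Xi$. For $m=1,\dots,p$, draw $\Xi_m$ from that law conditioned on $\pi_m(\Xi_m)=\pi_m(\Xi_{m-1})$. Every $\Xi_m$ has the law of $\Xi$, and so
$$H(\Xi_1,\dots,\Xi_p\mid\Xi_0)=\sum_{m=1}^pH(\Xi\mid\pi_m(\Xi))\ge p\big(p(1-\mu)L-(p-1)\rho\big). \tag{10}$$

*2) The endpoint.* In copy $j$, only file $j$ ever changes. By (9),
$$H(\Xi_p\mid\Xi_0)\lesssim\rho+p\mu L+p(p-1)\Delta. \tag{11}$$

*3) The path.* Write $\bar y^j_k(m)$ for the value of $\bar y_k$ in copy $j$ of $\Xi_m$. Given $\Xi_0$ and $\Xi_p$, reveal $\bar y_k^j(m)$ for all distinct $j,k\in[p]$ and all $0<m<p$. There are $p(p-1)^2$ such vectors. Each costs $\lesssim\Delta$ by (7), because $W_k^j$ is known from $\Xi_0$.

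Step $m$ leaves the cache of EN $m$, and hence $x_m$, unchanged in every copy. By (7),
$$\bar y_j^j(m)-\bar y_j^j(m-1)=-\tau_m/g_{mj}+(\text{known})+O(1), \tag{12}$$
where $\tau_m=\sum_{k>p}g_{mk}\big(\bar y^j_k(m)-\bar y^j_k(m-1)\big)$ is the same for all copies $j$.

Sum (12) over $m$. The left side telescopes to a known vector, so we learn $\sum_m\tau_m/g_{mj}$ up to $O(1)$ for every $j\le p$. Inverting $(1/g_{mj})$ gives every $\tau_m$ up to $O(1)$. Then (12) gives every $\bar y_j^j(m)$ up to $O(1)$, and (7) gives the file $W_j^j$ at every step. These files determine the whole path. Hence
$$H(\Xi_1,\dots,\Xi_{p-1}\mid\Xi_0,\Xi_p)\lesssim p(p-1)^2\Delta. \tag{13}$$

Combining (10), (11), (13), and (8) yields
$$p\big(p-(p+1)\mu\big)L\lesssim(p^2-p+1)\rho+p^2(p-1)\Delta\lesssim\big((p^2-p+1)K-p\big)\Delta .$$
Divide by $L$ and take the limits. ∎

### E. Proof of Proposition 8

Let $\Pi(\lambda)$ be the piecewise linear interpolation of $(M-l)(K-l)$ between integers $l$. It is convex, and
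$$\Pi(\lambda)\le(a-\lambda)(b-\lambda)+\tfrac14. \tag{14}$$
Averaging adjacent constraints in (5) shows that every triple in $\mathcal R(\mu)$ satisfies
$$\lambda e+(M-\lambda)f+(K-\lambda)d+\Pi(\lambda)\mu\ge K\quad\text{for all real }\lambda\in[1,a]. \tag{15}$$
Call a point $(\mu,e,f,d)$ *$\lambda$-good* if
$$\tfrac34\big(\lambda e+(M-\lambda)f+(K-\lambda)d\big)+\Pi(\lambda)\mu\le K .$$
Convex combinations of $\lambda$-good points are $\lambda$-good. For a fixed point, the values of $\lambda$ at which it is good form an interval. Call a point *terminal* if $e\le4K/(3a)$.

**Lemma 3.** *There are points $Q_0=Q_{\rm X},Q_1,\dots,Q_k$ from Props. 1–3 with $f=d=0$, and numbers $\lambda_1,\dots,\lambda_k\in[1,a]$, such that $Q_k$ is terminal and, for each $i\in[k]$, the points $Q_{i-1}$, $Q_i$, $Q_{\rm ST}$, and $Q_{\rm D}$ are $\lambda_i$-good.*

We first deduce the proposition. Given $(e,f,d)\in\mathcal R(\mu)$, put
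$$\alpha=\min\Big\{1,\frac{4Mf}{3K}\Big\},\qquad\beta=\min\Big\{1-\alpha,\frac{4d}{3d_0}\Big\},\qquad\gamma=1-\alpha-\beta .$$
By (4), $(\beta+\gamma)/M\le\mu$. If $\gamma=0$, the point $\alpha Q_{\rm ST}+\beta Q_{\rm D}$ suffices, since its edge NDT is $K/a\le e$.

If $\gamma>0$, we use $\alpha Q_{\rm ST}+\beta Q_{\rm D}+\gamma Q'$, with $Q'$ chosen below. Its fronthaul and D2D loads are exactly $4f/3$ and $4d/3$. The cache size available to $Q'$ is $\mu'=(\mu-\beta/M)/\gamma\ge1/M$.

- If $\mu'$ is at least the cache size of $Q_k$, take $Q'=Q_k$. The edge NDT is then at most $4K/(3a)\le4e/3$.
- Otherwise, some convex combination $Q'$ of two consecutive points $Q_{i-1},Q_i$ has cache size exactly $\mu'$. The resulting point $(\mu,e',\frac43f,\frac43d)$ is $\lambda_i$-good. Comparing with (15) gives $e'\le4e/3$.

This proves Prop. 8.

*Proof of Lemma 3:* If $b\ge3(a-1)$, then $Q_{\rm X}$ is terminal and we take $k=0$. Otherwise put $x=a/b\in(1/3,1]$. We use the following sequence, and stop at its first terminal point.

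| $i$ | $Q_i$ | $\lambda_i$ |
|---|---|---|
| 1 | $Q_{\rm L}(b)$ | $a/2$ if $M\ge K$; $(a+b)/4$ if $K>M$ |
| 2 | $Q_{\rm L}(\lceil b/2\rceil)$ | $3a/4$ |
| 3 | $Q_{\rm ZF}(\lceil3b/4\rceil)$ | $3b/4$ |

The point $Q_{\rm L}(\nu)$ is $\lambda$-good if and only if $3\lambda/4+\Pi(\lambda)/\nu\le\sigma_\nu$. It is terminal if and only if $\sigma_\nu\ge3a/4$.

*1) The point $Q_0$.* By (14), it is $\lambda$-good if $\lambda^2-\lambda(a+b)/4-3\lambda/4+1/4\le0$. This holds for $1\le\lambda\le(a+b)/4$, and hence at $\lambda_1$.

*2) The point $Q_1$.* Here $\sigma_b=b(1-(1-1/b)^a)$. Put $\psi(x)=(1-\exp(-x))/x$. We have $(1-1/b)^a\le\exp(-x-x/(2b))$, and $1-\exp(-v)\ge4v/5$ for $0\le v\le1/4$. Hence
$$\sigma_b\ge a\psi(x)+\tfrac25x\exp(-x)\ge a\psi(x)+\frac x8\ge a\psi(x)+\frac1{4b}.$$
The function $\psi$ is convex and decreasing, with $\psi(1)>5/8$ and $\psi'(1)<-1/4$. So $\psi(x)\ge7/8-x/4$ for $x\le1$.

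The convex quadratic $3\lambda/4+(a-\lambda)(b-\lambda)/b$ equals $a(7/8-x/4)$ at both $\lambda=a/2$ and $\lambda=(2a+b)/4$. Both $\lambda_1$ and $\lambda_2$ lie between these values. By (14), $Q_1$ is good at both.

Suppose from now on that $Q_1$ is not terminal. Since $\psi(3/5)>3/4$, we have $x>3/5$. Direct evaluation shows that $Q_1$ is terminal for $(a,b)=(2,2)$ and $(3,4)$. Hence either $(a,b)=(3,3)$ or $a\ge4$.

*3) The point $Q_2$.* For $(a,b)=(3,3)$ we have $\sigma_2=9/4$, so $Q_2$ is terminal. It is $\lambda_2$-good because $27/16+3/8\le9/4$.

Now let $a\ge4$ and $\nu=\lceil b/2\rceil$. Then
$$b-\sigma_\nu=b\Pr(B=0)+(b-\nu)\Pr(B=1)=\begin{cases}(a+b)\left(\frac{b-1}{b+1}\right)^a,&b\text{ odd},\\[3pt](a+b-2)\left(\frac{b-2}b\right)^{a-1},&b\text{ even}.\end{cases}$$
Both expressions are at most $(a+b)\exp(-2x)$. For odd $b$, this follows from $(y-1)/(y+1)\le\exp(-2/y)$ with $y=b$. For even $b$, use the same inequality with $y=b-1$, together with
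$$a+b-2\le(a+b)\exp\Big(-\frac2{a+b}\Big),\qquad\frac{a-1}{b-1}+\frac1{a+b}\ge\frac ab .$$
The last inequality is equivalent to $b\le a^2$, which holds here.

Define $\Phi(x)=1-(1+x)\exp(-2x)-17x/16+11x^2/32$. We have $\Phi(3/5)>0.004$ and $\Phi'(3/5)>0.012$. On $[3/5,1]$ we have $\Phi''(x)=11/16-4x\exp(-2x)>-0.036$. By Taylor's theorem, $\Phi>0$ on this interval. Therefore
$$\sigma_\nu\ge b-(a+b)\exp(-2x)\ge a\Big(\frac{17}{16}-\frac{11x}{32}\Big). \tag{16}$$

The convex quadratic $3\lambda/4+2(a-\lambda)(b-\lambda)/b$ equals $a(17/16-3x/8)$ at both $\lambda=3a/4$ and $\lambda=(2a+5b)/8$. The latter value is at least $3b/4$, since $b\le2a$. The term $1/4$ in (14) adds at most $1/(2b)\le ax/32$, since $a\ge4$. By (16), $Q_2$ is good for $3a/4\le\lambda\le\min\{a,3b/4\}$.

*4) The point $Q_3$.* If $Q_2$ is not terminal, then (16) forces $x>10/11$. So $u=\lceil3b/4\rceil\le a$ and $\lambda_3\le a$. The point $Q_{\rm ZF}(u)$ is terminal, since $u\ge3a/4$. At $\lambda=u-1$, its goodness is equivalent to $u\ge3K/4$. At $\lambda=a$, it is equivalent to $u\ge3a/4$. Both hold, and $\lambda_3\in[u-1,a]$.

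*5) The point $Q_{\rm ST}$.* If $K\ge M$, it is good for every $\lambda$. If $M>K$, it is good if and only if $\lambda(1-x)\le a/3$. This holds at $\lambda_1$, $\lambda_2$, and $\lambda_3$ whenever they are used, because then $x>1/3$, $x>3/5$, and $x>10/11$, respectively.

*6) The point $Q_{\rm D}$.* Every $\lambda_i$ that is used lies in $[\lambda_1,a]$, so it suffices to check the two endpoints.

Let $M\ge K$. The endpoint $\lambda=K$ is immediate. At $\lambda=K/2$, inequality (14) reduces the claim to $K^2-3K+2\le MK$, which holds.

Let $K>M$. We need
$$\tfrac34\big(\lambda K+M(K-\lambda)d_0\big)+\Pi(\lambda)\le MK,\qquad d_0=\frac MK-\frac{K-M}{K(K-1)}. \tag{17}$$
At $\lambda=M$, this follows from $(K-M)d_0\le M(K-M)/K\le K/4$.

At $\lambda=(M+K)/4$, first replace $d_0$ by $M/K$ and $\Pi(\lambda)$ by $(M-\lambda)(K-\lambda)$. The left side of (17) becomes $MK-3M(K-M)^2/(16K)$. Restoring $\Pi$ adds at most $1/4$. Since $K-\lambda\ge K/2$, restoring $d_0$ subtracts at least
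$$\frac{3M(K-M)}{8(K-1)}\ge\frac38 .$$
Hence (17) holds. ∎

## References

[1] R. Karasik, O. Simeone, and S. Shamai (Shitz), "How much can D2D communication reduce content delivery latency in fog networks with edge caching?" arXiv:1904.01256, 2019.

[2] A. Sengupta, R. Tandon, and O. Simeone, "Fog-aided wireless networks for content delivery: Fundamental latency trade-offs," arXiv:1605.01690, 2016.

[3] M. A. Maddah-Ali and U. Niesen, "Cache-aided interference channels," arXiv:1510.06121, 2015.

[4] F. Xu, M. Tao, and K. Liu, "Fundamental tradeoff between storage and latency in cache-aided wireless interference networks," arXiv:1605.00203, 2016.

[5] A. M. Girgis, O. Ercetin, M. Nafie, and T. ElBatt, "Degrees of freedom of interference networks with transmitter-side caches," arXiv:1712.05957, 2017.

[6] A. M. Girgis, O. Ercetin, M. Nafie, and T. ElBatt, "A converse bound for cache-aided interference networks," arXiv:1812.02388, 2018.

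[7] J. Zhang and O. Simeone, "Fundamental limits of cloud and cache-aided interference management with multi-antenna edge nodes," arXiv:1712.04266, 2017.

[8] V. Ntranos, M. A. Maddah-Ali, and G. Caire, "Cooperation alignment for distributed interference management," arXiv:1510.01367, 2015.

[9] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

[10] U. Niesen and P. Whiting, "The degrees of freedom of compute-and-forward," *IEEE Trans. Inf. Theory*, 2012.

[11] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," arXiv:0901.4379, 2009.

[12] T. Gou, C. Wang, and S. A. Jafar, "Aiming perfectly in the dark: Blind interference alignment through staggered antenna switching," *IEEE Trans. Signal Process.*, 2011.

[13] V. R. Cadambe, C. Huang, S. A. Jafar, and J. Li, "Optimal repair of MDS codes in distributed storage via subspace interference alignment," arXiv:1106.1250, 2011.

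[14] M. Ye and A. Barg, "Explicit constructions of high-rate MDS array codes with optimal repair bandwidth," *IEEE Trans. Inf. Theory*, 2017.

[15] D. S. Papailiopoulos and A. G. Dimakis, "Distributed storage codes meet multiple-access wiretap channels," arXiv:1010.0485, 2010.

[16] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, 1998.

[17] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless X networks," arXiv:0711.2824, 2007.

[18] D. Kleinbock, "Baker–Sprindžuk conjectures for complex analytic manifolds," arXiv:math/0210369, 2002.
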